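\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\epsilon}
\newcommand{\om}{\omega}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}

\title{The Unspecialized Elliptic Painlev\'e and Garnier Lax Equations\\ vs.\ van Diejen's Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Noumi, Ruijsenaars and Yamada showed that the Lax equation of the elliptic Painlev\'e equation becomes the Schr\"odinger equation for van Diejen's $BC_1$ Hamiltonian when one of the two initial values is specialized. We remove the specialization. For arbitrary initial values, the Christoffel--Darboux kernel of any two solutions of the Lax equation is a kernel function for the same Hamiltonian. At the special value this kernel factorizes, which gives their theorem. We prove a corresponding identity in $n+1$ variables for the elliptic Garnier system of every order $2n$. For generic couplings we also prove the converse: unless the variables separate, the identity forces the Lax equation.

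\medskip\noindent
{\it Key words:} Painlev\'e--Calogero correspondence; elliptic Painlev\'e equation; elliptic Garnier system; van Diejen Hamiltonian; kernel function
\end{abstract}

\section{Introduction}

The linear problem of the sixth Painlev\'e equation has an apparent singularity. When it merges with a true singularity one obtains the Heun equation, that is, the eigenvalue equation of the elliptic $BC_1$ Calogero Hamiltonian. This is one aspect of the Painlev\'e--Calogero correspondence, for which see \cite{Taka01,ZZ12}.

Noumi, Ruijsenaars and Yamada \cite{NRY} lifted it to the top of both hierarchies. They started from the Lax equation \cite{Ra11,Y09,Y17} of Sakai's elliptic Painlev\'e equation \cite{S01} and set one initial value equal to one of the eight parameters. The outcome is the eigenvalue equation of van Diejen's 8-coupling operator~\cite{vD94}. Similar reductions for $q$-Painlev\'e equations are due to Takemura \cite{Take17} and to Sasaki, Takagi and Takemura \cite{STT}. Chen, L\"u and Wang \cite{CLW} tied the elliptic Garnier system to a one-variable generalization of van Diejen's equation. A reduction of this kind can only reach a curve in Sakai's surface of initial values, since the eigenvalue is a single parameter.

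Our main result is a correspondence that needs no specialization. Let $H$ be the operator found in~\cite{NRY}; it does not depend on the initial values. From any two solutions of the general Lax equation we build a function $K(u,w)$ such that
\begin{equation}\label{ker}
H_uK(u,w)=H_wK(u,w).
\end{equation}
On the curve considered in \cite{NRY}, $K$ is the product of the two solutions, so that \eqref{ker} separates into their Schr\"odinger equation. Conversely, for generic couplings the Lax equation can be recovered from~\eqref{ker}. Both statements extend to all elliptic Garnier systems, and we treat these from the outset.

We first fix notation. Let $0<|p|,|q|<1$ and $q^2\notin p^{\Z}$. Let $n\ge1$ and $m=n+1$; the Painlev\'e case is $n=1$. Functions are meromorphic on $\C^*$ or on a power of $\C^*$, and $a/bc$ means $a/(bc)$. We call $f$ elliptic if $f(pu)=f(u)$, and even (odd) if $f(1/u)=f(u)$ ($=-f(u)$). We write $f\sim g$ if $f/g$ is elliptic, and we put
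\[
f^*(u)=f(1/qu),\qquad [u]=\prod_{l\ge0}(1-up^l)(1-p^{l+1}/u).
\]
Thus $[p/u]=[u]$ and $[pu]=[1/u]=-[u]/u$. Let $\Theta_d$ be the space of even holomorphic functions with $f(pu)=(pu^2)^{-d}f(u)$. It consists of the forms of degree $d$ in a basis $e,e'$ of $\Theta_1$, and every holomorphic $f\sim e$ lies in $\Theta_1$. We choose the basis so that
\begin{equation}\label{omega}
\om(u,w):=u^{-1}[uw][u/w]=e'(u)e(w)-e(u)e'(w).
\end{equation}
We also need
\[
\sigma(u)=u^{-1}[u^2]\sim e^2,\qquad \eps(u)=u^{-1}[qu^2]\sim ee^* .
\]
Here $\sigma$ is odd and $\eps^*=-\eps$. Modulo $p^{\Z}$, the zeros of $\eps$ form the four-point set
\[
Z=\{u:\ qu^2=p^h,\ h=0,1\}.
\]
In formulas that hold on $Z$, the letter $h$ denotes this exponent. As $1/qu=u/p^h$ on $Z$, we have for holomorphic $f$
\begin{equation}\label{fix}
f(pu)=\kappa\,(pqu^2)^{-N}f(u)\quad\Longrightarrow\quad f=\kappa^hf^*\ \text{ on }Z.
\end{equation}
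In particular, $f(qu)=q^{-hd}f(u)$ on $Z$ for $f\in\Theta_d$.

We now describe the two sides of the correspondence. The Hamiltonian depends on couplings $t_1,\dots,t_{2n+6}\in\C^*$ and on a square root $\rho$,
\begin{equation}\label{bal}
\rho^2=p^{-2m-2}q^{m-2}\prod_\mu t_\mu .
\end{equation}
With $(Tf)(u)=f(qu)$, it reads
\begin{equation}\label{H}
H=v(u)T+v(1/u)T^{-1}+v_0(u),\qquad v=\frac{U}{\sigma\eps},\qquad U(u)=\prod_\mu[t_\mu u].
\end{equation}
To specify the additive part, put $\chi(u)=(\rho u^m)^h$ on $Z$. Then $v_0\sim e^{n-1}$ is even, it has no poles outside $p^{\Z}Z^{\pm1}$, and
\begin{equation}\label{v0}
v_0+\chi(c)v\ \text{ is regular at each }c\in Z.
\end{equation}
Such a function exists, by partial fractions in $e'/e$, and it is unique modulo $\Theta_{n-1}$. Any choice will do.

For $n=1$ this is van Diejen's operator. In the notation of \cite{NRY}, take $u=e^{2irx}$, let the $t_\mu$ be the eight numbers $\sqrt{pq}\,e^{-2r\gamma_\mu}$, and take $\rho=q^2p^{-1}\exp(-r\sum\gamma_\mu)$. Then \eqref{v0} gives the residues listed in \cite[Section~3]{NRY}, divided by $q$. Up to an additive constant we have $qH=gA_+(\gamma;x)g^{-1}$, where $g$ is the even gauge function with $g(qu)=g(u)/qu^2$ used there.

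On the other side we have the Lax equation $L_1$ of \cite[Section~4]{Y17}, with $N=n+2$:
\begin{equation}\label{Lax}
A(k/z)B(z)\cF(qz)\,y(z/q)+A(qz)B(k/qz)\cF(z)\,y(qz)=R(z)y(z).
\end{equation}
Its ingredients are
\begin{gather*}
A(z)=\prod_{j=1}^{n+3}[z/a_j],\qquad B(z)=\prod_{j=1}^{n+3}[z/b_j],\qquad \cU=AB,\\
\cF(z)=Cz[k/z^2]\prod_{i=1}^n[z/\lambda_i][k/z\lambda_i],\qquad \cG(z)=z\prod_{j=1}^m[z/\xi_j],\\
R(z)=\frac{\cU(z)\cF(qz)\cG(k/z)}{\cG(z)}+\frac{\cU(k/qz)\cF(z)\cG(qz)}{\cG(k/qz)}
-\frac{\cF(z)\cF(qz)\overline{\cF}(z)}{\cG(z)\cG(k/qz)} .
\end{gather*}
(We have absorbed the factor $[k/z^2]$ in $\cF$.) The product $\ell=\prod\xi_j$ is a parameter, subject to $k^2\ell^2=q\prod a_jb_j$, so the $\lambda_i$ and $\xi_j$ encode $2n$ initial values. The function $\overline{\cF}$ has the same form as $\cF$, with $k/q$ in place of $k$, and it is fixed by
\begin{equation}\label{evol}
\cF(z)\overline{\cF}(z)=\cU(z)\cG(k/z)\cG(k/qz)\qquad\text{at }z=\xi_1,\dots,\xi_m .
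\end{equation}
We call the initial values \emph{admissible} if $\cF(\xi_j)\ne0$ for all $j$ and $\cG(z)\cG(k/qz)$ has simple zeros. This merely ensures that \eqref{evol} defines $\overline{\cF}$.

After rescaling $z$ and the parameters, we may assume $k=pq^2$. We set $z=\sqrt{pq}\,u$, write $\hat x=x\sqrt{pq}/q$, and put
\begin{equation}\label{eta}
\eta(u)=y(z)\Big/\prod_{j=1}^{n+3}\Gamma(\hat a_ju)\Gamma(\hat a_j/u),
\end{equation}
where $\Gamma$ is the elliptic gamma function, $\Gamma(qx)=[x]\Gamma(x)$. The couplings that belong to \eqref{Lax} are
\begin{equation}\label{dict}
t=\big(\hat b_1/q,\dots,\hat b_n/q,\ \hat b_{n+1},\hat b_{n+2},\hat b_{n+3},\ \hat a_1,\dots,\hat a_{n+3}\big),\qquad
\rho=p\ell\,(-\sqrt{pq})^{-m}.
\end{equation}
They satisfy \eqref{bal} and do not involve the initial values. For $n=1$ they are the couplings $\tilde\gamma$ of \cite{NRY}, our $b_1$ playing the role of $b_4$.

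The correspondence is best expressed through a matrix form of \eqref{Lax}, of the symmetric type studied in \cite{OR,Ra11}. A \emph{Lax system} with couplings $(t,\rho)$ and integer weights $d_1,d_2\ge0$ is an equation
\begin{equation}\label{sys}
U(u)Y(qu)=M(u)Y(u),\qquad Y=(Y^1,Y^2)^{\top},
\end{equation}
where $M$ is a holomorphic $2\times2$ matrix with the following properties.
\begin{itemize}
\item[(L1)] Under $u\to pu$, the function $M_{ab}\,e^{d_b}/U(e^*)^{d_a}$ is multiplied by $\nu:=\rho^2(p/q)^m$.
\item[(L2)] $M^*$ equals the adjugate $\adj M$, and $\det M=UU^*$.
\item[(L3)] $M=\chi U\diag(q^{-hd_1},q^{-hd_2})$ on $Z$.
\end{itemize}
This definition does not presuppose \eqref{bal}. When \eqref{bal} holds, (L1) says that
\begin{equation}\label{L1}
M_{ab}\sim\eps\,e^{m-d_b}(e^*)^{d_a}.
\end{equation}

Let $d_1+d_2=m$. To vector functions $Y_0,\dots,Y_n$ we attach the function
\begin{equation}\label{Psi}
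\Psi(u_0,\dots,u_n)=\sum_{|I|=d_2}\frac{Y_I}{\Delta_I},\qquad
Y_I=\prod_{i\in I}Y_i^1(u_i)\prod_{j\notin I}Y_j^2(u_j),\qquad
\Delta_I=\prod_{i\in I,\,j\notin I}\om(u_i,u_j),
\end{equation}
where $I$ runs over subsets of $\{0,\dots,n\}$. We write $H_i$ for $H$ acting on $u_i$. The equation at the center of this paper is
\begin{equation}\label{main}
\sum_{i=0}^n\frac{1}{\prod_{j\ne i}\om(u_i,u_j)}\,H_i\Psi=0 .
\end{equation}

\begin{Theorem}\label{thm1}
\begin{itemize}
\item[\rm(a)] Assume $[k/b_i^2]\ne0$ for $i\le n$. For all admissible initial values, the Lax equation \eqref{Lax} is gauge equivalent to a Lax system with couplings \eqref{dict} and $d_1+d_2=m$.
\item[\rm(b)] Let $Y_0,\dots,Y_n$ be any solutions of any Lax system satisfying \eqref{bal} and $d_1+d_2=m$. Then $\Psi$ satisfies \eqref{main}.
\item[\rm(c)] If $\lambda_i=b_i$ for all $i\le n$, then in {\rm(a)} we can take $d_1=0$ and $Y^1=\eta$. In this case $\Psi=\prod_i\eta_i(u_i)$, and \eqref{main} reduces to $H\eta=E\eta$ with $E\in\Theta_{n-1}$.
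\end{itemize}
\end{Theorem}

For $n=1$, $E$ is a constant and (c) is the theorem of \cite{NRY}. Unless $\lambda_1$ equals $b_1$ or $k/b_1$ modulo~$p^{\Z}$ (these values give the same $\cF$ up to a constant), the weights are $(1,1)$. Then \eqref{main} is \eqref{ker} for the Christoffel--Darboux kernel
\begin{equation}\label{CD}
K(u,w)=\frac{Y_0^1(u)Y_1^2(w)-Y_0^2(u)Y_1^1(w)}{\om(u,w)} .
\end{equation}
Formula \eqref{Kexp} below covers both cases at once. For any $n$, $\Psi$ is a nonzero multilinear form in the vectors $Y_i(u_i)$, so it does not vanish for a suitable choice of the $Y_i$ among the columns of a fundamental matrix.

Equation \eqref{main} can be rewritten as
\begin{equation}\label{Bax}
H_0\Psi=\cT(u_0)\Psi,\qquad \cT(u)=\sum_{i=1}^n\bigg(\prod_{j\ne0,i}\frac{\om(u,u_j)}{\om(u_i,u_j)}\bigg)H_i .
\end{equation}
Thus, without specialization, the eigenvalue $E$ is replaced by the $n$-particle operator $\cT$. The operators $\cT(u)$ form a commuting family of the separated type considered in \cite{ER}, a fact we do not use. For $n\ge2$ they differ from van Diejen's $BC_n$ Hamiltonians.

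Our second theorem shows that nothing else produces such an identity.

\begin{Theorem}\label{thm2}
Let $p,q,t_1,\dots,t_{2n+6}$ be multiplicatively independent, assume \eqref{bal}, and let $d_1+d_2=m$. Let $Y_0,\dots,Y_n$ be arbitrary even meromorphic vector functions with $\Psi\ne0$. Then $\Psi$ satisfies \eqref{main} if and only if one of the following holds.
\begin{itemize}
\item[\rm(i)] All $Y_i$ solve one and the same Lax system with couplings $(t,\rho)$ and weights $(d_1,d_2)$.
\item[\rm(ii)] $\Psi$ is a function of one variable times a function of the others, and there is $E\in\Theta_{n-1}$ such that $H_i\Psi=E(u_i)\Psi$ for all $i$.
\end{itemize}
\end{Theorem}

These results have relatives in the differential setting. Generalizing work of Suleimanov, Novikov~\cite{Nov} showed that the two-point function of a $2\times2$ Schlesinger system solves Belavin--Polyakov--Zamolodchikov equations, whose coefficients do not involve the Painlev\'e transcendent; see also \cite{CD,NS,ZZ12}. Eliminating the time derivatives from equations of that kind suggested \eqref{main} to us. The second-order operators that commute with the sine and Airy kernels \cite{SP,TW} are classical precursors of \eqref{ker}. The kernel functions for van Diejen's operator found in \cite{KNS09,R09} are of a different nature, being products of gamma or theta functions.

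In Section~\ref{s2} we pass from the scalar equation to a Lax system. In Section~\ref{s3} we prove \eqref{main} by evaluating the shift parts and the additive parts as sums of residues. Section~\ref{s4} contains the proof of Theorem~\ref{thm2}. In Section~\ref{s5} we return to the scalar equation and consider kernels with more terms in the numerator.

\section{The relation between the scalar and matrix equations}\label{s2}

Let $U^\circ,F,G,\overline F$ be the functions $\cU,\cF,\cG,\overline{\cF}$ evaluated at $k/qz=\sqrt{pq}/u$. Then $\overline F\in\sigma\Theta_n$ and
\begin{gather}
U^\circ(u)=\prod_j[\hat a_ju][\hat b_ju],\qquad G(u)=\sqrt{pq}\,u^{-1}\prod_j[\hat\xi_ju],\nonumber\\
F(u)=C\sqrt{pq}\,\eps(u)\prod_i[\hat\lambda_iu][\hat\lambda_i/qu].\label{F}
\end{gather}
We have $F^*=-F$ and $G(u/p)=\rho u^mG(u)$. Hence $G^*/G$ has multiplier $\nu$ under $u\to pu$. It equals $\chi$ on $Z$, where $G\neq0$ by admissibility. By \eqref{dict}, the multipliers of $U^\circ G^*/G$ and $F$ are
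\begin{equation}\label{mult}
q\,(pqu^2)^{-m-2}\qquad\text{and}\qquad(pqu^2)^{-m-1}.
\end{equation}

Under $z\to qz$ the gamma product in \eqref{eta} is multiplied by $A(k/qz)/A(qz)$. We substitute \eqref{eta} in \eqref{Lax}, use $\cF(z)=F(1/u)$ and $\cF(qz)=-F(u)$, and divide by $F(u)F(1/u)$. This gives
\begin{equation}\label{Lax2}
\sum_{\pm}\pm\frac{U^\circ(u^{\pm1})}{F(u^{\pm1})}\left(\eta(q^{\pm1}u)-\frac{G^*(u^{\pm1})}{G(u^{\pm1})}\eta(u)\right)+\frac{\overline F(u)}{G(u)G(1/u)}\eta(u)=0 .
\end{equation}
Condition \eqref{evol} says that $F\overline F=U^\circ G^*\,G(1/u)$ at the zeros of $G$.

Our first task is to eliminate $\overline F$. By \eqref{mult} we have $U^\circ G^*/F\sim eG$. The holomorphic functions $\sim eG$ form a space of dimension $m+2$, and those divisible by $G$ form a subspace of dimension~$2$. So some function $\tilde G$ in this space agrees with $U^\circ G^*/F$ at the $m$ zeros of $G$ modulo $p^{\Z}$. Consequently
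\begin{equation}\label{Bez}
U^\circ G^*=SG+F\tilde G,
\end{equation}
where $S$ is holomorphic and has the first multiplier in \eqref{mult}. Consider
\[
\frac{\overline F(u)}{G(u)G(1/u)}-\frac{\tilde G(u)}{G(u)}+\frac{\tilde G(1/u)}{G(1/u)} .
\]
This function is odd and $\sim e$, and by \eqref{evol} it has no poles. As all of $\Theta_1$ is even, it vanishes. Therefore \eqref{Lax2} is equivalent to
\begin{equation}\label{zeta}
\frac{U^\circ(u)\eta(qu)-S(u)\eta(u)}{F(u)}=\frac{U^\circ(1/u)\eta(u/q)-S(1/u)\eta(u)}{F(1/u)} .
\end{equation}
Let $\zeta(u)$ denote the left-hand side. Evaluating the right-hand side at $qu$, we find that \eqref{zeta} amounts to
\begin{equation}\label{M0}
U^\circ(u)\binom{\eta(qu)}{\zeta(qu)}=M^\circ(u)\binom{\eta(u)}{\zeta(u)},\qquad
M^\circ=\begin{pmatrix}S&F\\ (SS^*-U^\circ U^{\circ*})/F&S^*\end{pmatrix}.
\end{equation}

This is a Lax system with couplings $(\hat b,\hat a;\rho)$ and weights $(0,1)$. Indeed, \eqref{Bez} gives $SG\equiv U^\circ G^*$ and $S^*G^*\equiv U^{\circ*}G$ modulo $F$. Since $F$ has no zero in common with $GG^*$, the entry $M^\circ_{21}$ is holomorphic. Property (L1) follows from \eqref{mult}, and (L2) is plain. On $Z$ we have $F=0$, so that $S=\chi U^\circ$. Moreover, \eqref{fix} yields $S^*=q^{-h}S$ and $M^\circ_{21}=M^{\circ*}_{21}=-M^\circ_{21}$ on $Z$. This proves (L3).

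It remains to raise the total weight from $1$ to $m$. We do so by elementary gauge transformations of Schlesinger type, cf.~\cite{OR}.

\begin{Lemma}\label{elem}
Suppose that a Lax system has a coupling $qc$ with $[qc^2]\ne0$. Then a substitution $\tilde Y=\Lambda Y$, with $\Lambda$ even and holomorphic, turns it into a Lax system in which this coupling is replaced by $c$ and one weight is raised by $1$. The other couplings and $\rho$ are unchanged.
\end{Lemma}

\begin{proof}
We may assume $d_1\le d_2$, interchanging the components if necessary. Put
\[
\pi(u)=[cu][c/u]=-c\,\om(u,c)\in\Theta_1,\qquad D(u)=[qcu][c/u]=D^*(u).
\]
Since $U^*(c)=0$, there is a vector $\beta\ne0$ with $M(c)\beta=0$. We take
\begin{equation}\label{Lam}
\Lambda=\begin{pmatrix}1&0\\0&\pi\end{pmatrix}\quad\text{if }\beta_1=0,\qquad
\Lambda=\begin{pmatrix}\pi&0\\-f&1\end{pmatrix}\quad\text{if }\beta_1\ne0,
\end{equation}
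where $f\in\Theta_{d_2-d_1}$ and $f(c)=\beta_2/\beta_1$. The new weights $\tilde d$ are $(d_1,d_2+1)$ and $(d_1+1,d_2)$, respectively. In both cases $\Lambda_{ab}\sim e^{\tilde d_a-d_b}$, $\det\Lambda=\pi$ and $\ker\Lambda(c)=\C\beta$. The new system has
\[
\tilde U=U\pi/D,\qquad \tilde M=\Lambda^*M\adj(\Lambda)/D,
\]
from which (L1) and (L2) are immediate.

The zeros of $D$ are simple and lie at $p^{\Z}c$ and $p^{\Z}/qc$. The columns of $\adj\Lambda(c)$ are multiples of $\beta$, so $\tilde M$ is regular at $c$. It is regular at $1/qc$ by (L2), and hence everywhere by (L1). Finally, on $Z$ we have $D\ne0$ and $\Lambda^*\diag(q^{-hd_a})=\diag(q^{-h\tilde d_a})\Lambda$, which gives (L3).
\end{proof}

Applying the lemma to \eqref{M0} with $qc=\hat b_1,\dots,\hat b_n$ in turn, we obtain Theorem~\ref{thm1}(a).

Suppose next that $\lambda_i=b_i$ for all $i\le n$. Then $\prod_{i\le n}[\hat b_iu]$ divides both $U^\circ$ and $F$, so by \eqref{Bez} it divides $S$. The second column $(F,S^*)^\top$ of $M^\circ$ is therefore divisible by $\prod_{i\le n}[\hat b_i/qu]$. If the $i$th step uses the first matrix in \eqref{Lam}, it multiplies the two entries of this column by
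\[
\frac1{[\hat b_iu][\hat b_i/qu]}\qquad\text{and}\qquad\frac{[\hat b_i/q^2u]}{[\hat b_i/qu]} .
\]
In view of \eqref{F}, the column stays divisible by the factors $[\hat b_j/qu]$ with $i<j\le n$. So we can take $\beta=(0,1)^\top$ at every step, and we arrive at $d_1=0$ and $Y^1=\eta$. This is the first assertion of Theorem~\ref{thm1}(c).

For $n=1$ we can now write down the kernel explicitly. Put $c=\hat b_1/q$. If $F(c)\ne0$, then $\beta=(F(c),-S(c))^\top$ and $Y=(\pi\eta,\zeta-f\eta)^\top$. By \eqref{omega} we have $\om(u,c)f(w)-\om(w,c)f(u)=\om(u,w)f(c)$. Hence, up to the factor $-c/F(c)$, the kernel \eqref{CD} equals
\begin{equation}\label{Kexp}
S(c)\,\eta_0(u)\eta_1(w)+F(c)\,\frac{\om(u,c)\eta_0(u)\zeta_1(w)-\om(w,c)\zeta_0(u)\eta_1(w)}{\om(u,w)} .
\end{equation}
The specialization of \cite{NRY} is the condition $F(c)=0$, under which only the first term survives.

\section{The relation between the shift and additive parts}\label{s3}

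We turn to Theorem~\ref{thm1}(b). By (L2) we have $M^*M=UU^*$, so \eqref{sys} implies $U(1/u)Y(u/q)=M(1/u)Y(u)$. Thus
\begin{equation}\label{shift}
v(s)Y(q^{\pm1}u)=\frac{M(s)}{\sigma(s)\eps(s)}\,Y(u),\qquad s=u^{\pm1}.
\end{equation}
Using this, we write the left-hand side of \eqref{main} as $\sum_Jc_JY_J$. We shall show that each $c_J$ vanishes. The variables $u_i$ may be taken generic.

For $L\subset\{0,\dots,n\}$, with complement $L^c$, we put
\[
P_L(s)=\prod_{l\in L}\om(s,u_l),\qquad
\langle f\rangle_L=\sum_{i\in L}\ \sum_{s=u_i^{\pm1}}\frac{f(s)}{\sigma(s)P_{L\setminus i}(s)},
\]
and we let $P=P_{\{0,\dots,n\}}$. Note that $P_L^*(s)=P_L(qs)$. At $s=u^{\pm1}$ the form $ds/s\,\om(s,u)$ has residue $C_0/\sigma(s)$, where $C_0=-\prod_{l\ge1}(1-p^l)^{-2}$. Hence
\begin{equation}\label{res}
C_0\langle f\rangle_L=\text{the sum of the residues of }\ \frac{f}{P_L}\frac{ds}{s}\ \text{ at }s=u_i^{\pm1},\ i\in L.
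\end{equation}

When $H_i$ acts on $Y_I/\Delta_I$, the function $v_0$ and the diagonal entries of $M$ preserve the monomial~$Y_I$. For $i\in I$ the shift multiplies $1/\Delta_I$ by $P_{I^c}(s)/P_{I^c}(qs)$, and for $i\notin I$ by $P_I(s)/P_I(qs)$. Therefore
\begin{equation}\label{c0}
\Delta_Jc_J=\Big\langle\frac{M_{11}}{\eps P_{J^c}^*}\Big\rangle_J+\Big\langle\frac{M_{22}}{\eps P_J^*}\Big\rangle_{J^c}+\sum_{i=0}^n\frac{v_0(u_i)}{P_{\{i\}^c}(u_i)},\qquad |J|=d_2 .
\end{equation}
The entry $M_{12}$ takes $Y_I$ to $Y_J$ with $J=I\setminus i$. The accompanying denominator is
\[
\sigma(s)\eps(s)P_{\{i\}^c}(u_i)\,\Delta_I\big|_{u_i\to qs}=(-1)^{|J|}\Delta_J\,\sigma(s)\eps(s)P_{J^c\setminus i}(s)P_{J^c\setminus i}(qs).
\]
The entry $M_{21}$ is treated alike. Since $\om(qs,s)=q^{-1}[q]\eps(s)$, we get
\begin{alignat}{2}
\Delta_Jc_J&=\pm q^{-1}[q]\,\big\langle M_{12}/P_{J^c}^*\big\rangle_{J^c},\qquad&&|J|=d_2-1,\label{c1}\\
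\Delta_Jc_J&=\pm q^{-1}[q]\,\big\langle M_{21}/P_J^*\big\rangle_J,&&|J|=d_2+1.\label{c2}
\end{alignat}
No other monomials occur.

We begin with \eqref{c1}. As $|J^c|=d_1+1$, it follows from \eqref{L1} that
\[
\frac{M_{12}}{P_{J^c}P_{J^c}^*}\frac{ds}{s}
\]
is a differential on the curve $\C^*/p^{\Z}$. It is invariant under $s\to1/qs$, since both $M_{12}$ and $ds/s$ change sign. So its residues at the zeros of $P_{J^c}$ and at those of $P_{J^c}^*$ have the same sum. There are no other poles, so both sums vanish, and $c_J=0$ by \eqref{res}. The same argument applies to \eqref{c2}.

Next we consider the shift part of \eqref{c0}, that is, its first two terms. By \eqref{L1},
\[
\Omega=\frac{M_{11}}{\eps P_JP_{J^c}^*}\frac{ds}{s}
\]
is again a differential on the curve. By (L2), its pull-back under $s\to1/qs$ is $(M_{22}/\eps P_J^*P_{J^c})\,ds/s$. Hence $C_0$ times the shift part is the sum of the residues of $\Omega$ at the zeros of $P_JP_{J^c}^*$. The remaining poles of $\Omega$ lie in $Z$, where $M_{11}=q^{-hd_1}\chi U$ and $P_{J^c}^*=q^{-hd_1}P_{J^c}$. The shift part therefore equals
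\begin{equation}\label{Zsum}
-\frac1{C_0}\sum_{c\in Z}\chi(c)\operatorname*{Res}_{s=c}\ \frac{U}{\eps P}\frac{ds}{s}.
\end{equation}
The matrix $M$, and with it the initial values, has dropped out.

For the additive part we use the differential $(\sigma v_0/P)\,ds/s$ on the curve. It is invariant under $s\to1/s$, and its poles lie at the points $u_i^{\pm1}$ and in $Z^{\pm1}$. So its residues at $u_0,\dots,u_n$ and on $Z$ add up to zero. The residue at $u_i$ is $C_0v_0(u_i)/P_{\{i\}^c}(u_i)$. By \eqref{v0}, the residue at $c\in Z$ is that of $-\chi(c)(U/\eps P)\,ds/s$. Thus the last sum in \eqref{c0} is the negative of \eqref{Zsum}, and $c_J=0$. This proves Theorem~\ref{thm1}(b).

To complete the proof of (c), take $\Psi=\prod_i\eta_i(u_i)$ in \eqref{Bax}, with fixed nonzero solutions $\eta_1,\dots,\eta_n$ and fixed generic $u_1,\dots,u_n$. Then every solution $\eta_0$ satisfies $H\eta_0=E\eta_0$, where
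\[
E(u)=\sum_{i=1}^n\frac{(H\eta_i)(u_i)}{\eta_i(u_i)}\prod_{j\ne0,i}\frac{\om(u,u_j)}{\om(u_i,u_j)}\ \in\Theta_{n-1}.
\]

\section{The converse relation}\label{s4}

In this section we prove Theorem~\ref{thm2}, whose hypotheses are in force throughout. We have just seen that (i) implies \eqref{main}. So does (ii), by Lagrange interpolation in $\Theta_{n-1}$. For the other direction we need a consequence of multiplicative independence. Call $c\in\C^*$ \emph{ordinary} if neither $c^2$ nor any $ct_\mu^{\pm1}$ lies in $p^{\Z}q^{\Z}$.

\begin{Lemma}\label{abel}
Let $f\ne0$ satisfy $f(pu)=\kappa u^{-N}f(u)$ with $\kappa\in p^{\Z}q^{\Z}$, and put $o(c)=\sum_{l\in\Z}\ord_{q^lc}f$. Suppose that $o(c)=0$ for all ordinary $c$, and that $ff^*=(UU^*)^r$. Then $o(t_\mu)=o(1/t_\mu)=r/2$ for all $\mu$. In particular, $r$ is even.
\end{Lemma}

\begin{proof}
We can write $f=\mathrm{const}\cdot u^l\prod_i[u/c_i]^{n_i}$, a finite product. The sums $o(c)$ are finite, since no nontrivial power of $q$ lies in $p^{\Z}$. Comparing multipliers, we get $\prod c_i^{2n_i}\in p^{\Z}q^{\Z}$. Grouping the $c_i$ into orbits, this becomes $\prod_\mu t_\mu^{2o(t_\mu)-2o(1/t_\mu)}\in p^{\Z}q^{\Z}$. Hence $o(t_\mu)=o(1/t_\mu)$. On the other hand, $ff^*=(UU^*)^r$ gives $o(t_\mu)+o(1/t_\mu)=r$.
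\end{proof}

If $f$ is holomorphic, the hypothesis on ordinary points follows from $ff^*=(UU^*)^r$.

Assume now \eqref{main}. We first observe that a factorization $\Psi=\psi_0(u_0)\Psi'(u_1,\dots,u_n)$ implies (ii). Indeed, \eqref{Bax} then shows that $E=H\psi_0/\psi_0$ lies in $\Theta_{n-1}$ and that $\cT(u_0)\Psi'=E(u_0)\Psi'$. Setting $u_0=u_i$ gives $H_i\Psi'=E(u_i)\Psi'$. This settles the case $d_1d_2=0$, so from now on $d_1,d_2\ge1$.

Let $\cE$ be the field of elliptic functions. Put $X=e'/e$, $X_i=X(u_i)$ and $y_i^a=Y_i^a/e^{d_a}$. By \eqref{omega}, the definition \eqref{Psi} and the equation \eqref{main} take the form
\begin{equation}\label{ell}
\Psi=\sum_{|I|=d_2}\frac{y_I}{\prod_{i\in I,\,j\notin I}(X_i-X_j)},\qquad
\sum_{i=0}^n\frac{e(u_i)^{1-n}H_i\Psi}{\prod_{j\ne i}(X_i-X_j)}=0 .
\end{equation}
We distinguish two cases.

\subsection*{Case 1: for each $i$, the functions $y_i^1,y_i^2$ are linearly independent over $\cE$}

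We show that (i) holds. Let $\cE_m$ be the field generated by the elliptic functions of the individual variables $u_i$. If we choose for each variable a family of functions that is independent over $\cE$, then their products are independent over $\cE_m$. To see this, clear denominators and use that products of $\C$-independent functions of separate variables are $\C$-independent. It follows that an $\cE$-linear map can be applied to \eqref{ell} in any single variable.

\medskip\noindent\emph{Step 1: each $Y_i$ solves a first-order system.}
Fix $i$ and put $z_\pm^a=e^{1-n}v(u^{\pm1})y_i^a(q^{\pm1}u)$. Let $\varphi$ be an $\cE$-linear functional on the meromorphic functions that kills $y_i^1$ and $y_i^2$. Apply it to the equation in \eqref{ell}, in the variable $u_i$. Only the shift part of $H_i$ survives. Distinct sets $I$ give distinct monomials in the other $y_j^b$, so for $a=1,2$ we obtain
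\[
\frac{\varphi(z_+^a)}{\prod_j(X(qu_i)-X_j)}+\frac{\varphi(z_-^a)}{\prod_j(X(u_i/q)-X_j)}=0,
\]
where $j$ runs over $d_a\ge1$ of the other indices. The two terms have different poles in $X_j$, so both vanish. As $\varphi$ is arbitrary, $z_+^a\in\cE y_i^1+\cE y_i^2$. In other words,
\[
U(u)Y_i(qu)=M_i(u)Y_i(u)
\]
for a meromorphic matrix $M_i$ satisfying \eqref{L1}. Since $Y_i$ is even, \eqref{shift} holds with both signs, and $(M_i^*M_i-UU^*)Y_i=0$. Independence now yields
\begin{equation}\label{MM}
M_i^*M_i=UU^* .
\end{equation}
It also shows that all expressions \eqref{c0}--\eqref{c2} vanish, where $M(s)$ is to be read as $M_i(s)$ at $s=u_i^{\pm1}$.

\medskip\noindent\emph{Step 2: $M_i$ is holomorphic and satisfies {\rm(L3)}.}
Fix $a,b$ and a point $c$, and put $\alpha=(M_i)_{ab}/\sigma\eps$. Choose $J$ such that $(M_i)_{ab}$ occurs in $c_J$, and regard $c_J=0$ as an identity in $u=u_i$, the other variables being generic. The terms that contain neither $M_i$ nor $v_0(u_i)$ are regular at $c$. Hence so is
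\[
\frac{\alpha(u)}{Q(qu)}+\frac{\alpha(1/u)}{Q(u/q)}+\delta_{ab}\frac{v_0(u)}{Q(u)},
\]
where $Q$ is a product of $d_a$ generic factors $\om(\cdot,u_j)$. Put $\alpha_-(u)=\alpha(1/u)$ and
\[
\alpha_+=\alpha\quad\text{if }c\notin p^{\Z}Z^{\pm1},\qquad \alpha_+=\alpha+\delta_{ab}q^{-hd_a}v_0\quad\text{if }c\in Z .
\]
In the first case $v_0$ is regular at $c$. In the second it has at most a simple pole, and $Q(qc)=q^{-hd_a}Q(c)$. In both cases, therefore, $\alpha_+(u)Q(u/q)+\alpha_-(u)Q(qu)$ is regular at $c$. By linearity this holds for all $Q\in\Theta_{d_a}$.

We take $Q=Q_0e$ and $Q=Q_0e'$, where $Q_0\in\Theta_{d_a-1}$ does not vanish at $q^{\pm1}c$. Up to a unit, the determinant of the resulting two linear forms in $\alpha_\pm$ is
\[
\om(u/q,qu)=q[q^{-2}]\,\sigma(u).
\]
So $\sigma\alpha_+$ and $\sigma\alpha_-$ are regular at $c$. For $c\notin p^{\Z}Z^{\pm1}$ this shows that $M_i$ is regular at $c$. For $c\in Z$ it shows, by \eqref{v0}, that $M_i$ is regular at $c^{\pm1}$ and has the value prescribed in (L3). The remaining points are covered by \eqref{L1}.

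\medskip\noindent\emph{Step 3: $M_i$ satisfies {\rm(L2)}.}
By \eqref{MM}, the holomorphic function $f=\det M_i$ obeys $ff^*=(UU^*)^2$. Its zeros thus lie among those of $UU^*$, and by Lemma~\ref{abel} each of the latter is a simple zero of $f$. So the elliptic function $f/UU^*$ is constant. By (L3) it equals $1$ where $qu^2=1$. Now \eqref{MM} gives $M_i^*=\adj M_i$.

\medskip\noindent\emph{Step 4: the $M_i$ coincide.}
Let $i\ne j$, and write $s=u_i$, $s'=u_j$. Consider \eqref{c0} with $i\in J$ and $j\notin J$, \eqref{c1} with $i,j\notin J$, and \eqref{c2} with $i,j\in J$. Such sets $J$ exist, as $d_1,d_2\ge1$. In each expression only two terms can have a pole along $qss'=1$, namely those with denominators $\sigma(s)\om(qs,s')$ and $\sigma(s')\om(qs',s)$. To first order, both of these denominators equal $-[qss']\sigma(s)\sigma(s')$. Along $qss'=1$ we also have
\[
\eps(s')=-\eps(s),\qquad \om(qs,u_l)=\om(s',u_l),\qquad \om(qs',u_l)=\om(s,u_l).
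\]
Taking into account $\om(s',s)=-\om(s,s')$, we find that the poles cancel only if
\[
(M_i)_{11}=(M_j)_{22}^*,\qquad (M_i)_{12}=-(M_j)_{12}^*,\qquad (M_i)_{21}=-(M_j)_{21}^* .
\]
This holds for all ordered pairs, so $M_j^*=\adj M_i$. By Step~3 we get $M_i=M_j$, which proves (i).

\subsection*{Case 2: for some $i$, the functions $y_i^1,y_i^2$ are linearly dependent over $\cE$}

We show that (ii) holds. By symmetry we may take $i=0$. Let $\psi$ be one of $y_0^1,y_0^2$ that is nonzero. Then \eqref{ell} gives
\[
\Psi=\psi(u_0)\Phi(u_0,\mathbf u),\qquad \mathbf u=(u_1,\dots,u_n),
\]
with $\Phi\ne0$ elliptic in $u_0$. Put $z_\pm=e^{1-n}v(u^{\pm1})\psi(q^{\pm1}u)$. We claim that
\begin{equation}\label{claim}
z_+\notin\cE\psi .
\end{equation}

Suppose otherwise. Then $f=U\psi(qu)/\psi(u)$ satisfies $f\sim e^{n-1}\sigma\eps$, and $ff^*=UU^*$ because $\psi$ is even. Let $c$ be ordinary, and let $o_l$ be the order of $\Psi$ along $u_0=q^lc$. At the points $q^lc$ the functions $v(u^{\pm1})$ are regular and nonzero, and $v_0$ is regular. The operator $\cT(u_0)$ does not lower the order. So \eqref{Bax} implies
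\[
o_{l+1}\ge\min(o_l,o_{l-1}),\qquad o_{l-1}\ge\min(o_l,o_{l+1}),
\]
and $\min(o_l,o_{l+1})$ is independent of $l$. Being elliptic in $u_0$, the function $\Phi$ has nonzero order along only finitely many of the hypersurfaces $u_0=q^lc$. Hence $o_l=\ord_{q^lc}\psi$ for large $|l|$. Furthermore,
\[
\ord_{q^{l+1}c}\psi-\ord_{q^lc}\psi=\ord_{q^lc}f,
\]
and this vanishes for large $|l|$. So $o_l$ is eventually constant in both directions, and the two constants agree. Summing over $l$, we get $o(c)=0$. Now Lemma~\ref{abel} applies with $r=1$, a contradiction. This proves \eqref{claim}.

For fixed generic $\mathbf u$, equation \eqref{Bax} shows that
\[
\Phi(qu,\mathbf u)\,z_++\Phi(u/q,\mathbf u)\,z_-\in\cE\psi .
\]
By \eqref{claim}, the coefficient vectors obtained from two values $\mathbf u,\mathbf u'$ are proportional over $\cE$. Thus the elliptic function $\Phi(u,\mathbf u)/\Phi(u,\mathbf u')$ is invariant under $u\to q^2u$, and so it is constant. It follows that $\Psi=\psi_0(u_0)\Psi'(\mathbf u)$, which implies (ii). The proof of Theorem~\ref{thm2} is complete.

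\section{Two supplements}\label{s5}

In this section $n=1$, and the couplings are as in Theorem~\ref{thm2}.

We first check that every Lax system with weights $(1,1)$ leads back to the scalar Painlev\'e Lax equation. Let $c=t_1$. Since $\det M(1/c)=0$, a constant change of basis makes the second column of $M$ divisible by $[cu]$. By (L2), the first row is then divisible by $[c/qu]$. For $Y=(\pi\eta,\zeta)^\top$, with $\pi=[cu][c/u]$, the pair $(\eta,\zeta)$ solves a system with $t_1$ replaced by $qt_1$ and with the holomorphic matrix
\[
\begin{pmatrix}M_{11}[c/u]/[c/qu]&M_{12}/[cu][c/qu]\\[2pt] M_{21}[qcu][c/u]&M_{22}[qcu]/[cu]\end{pmatrix}.
\]
As in Lemma~\ref{elem}, this is a Lax system, now with weights $(0,1)$. Call its first row $(S,F)$. If $F$ were zero, we would have $SS^*=U^\circ U^{\circ*}$, contradicting Lemma~\ref{abel} for the shifted couplings. So the matrix has the form \eqref{M0}, the function $F$ has the form \eqref{F} by (L1) and (L3), and $\eta$ satisfies \eqref{zeta}. This is the Lax equation in terms of $(S,F)$. The value $\lambda_1$ is read off from $F$, and the $\xi_j$ from the congruence $SG\equiv U^\circ G^*$ modulo $F$. The form \eqref{zeta} remains meaningful when these values are not admissible, and Theorem~\ref{thm1}(b) covers such points too.

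Secondly, one may ask whether kernels with more than two terms in the numerator lead to other difference equations. They do not, at least when the terms are independent.

\begin{Proposition}
Let $K(u,w)=\sum_{a=1}^rf_a(u)g_a(w)/\om(u,w)$ satisfy \eqref{ker}. Assume that $f_1,\dots,f_r$ are even and linearly independent over $\cE$, and likewise $g_1,\dots,g_r$. Then $U(u)f(qu)=M(u)f(u)$, where in a suitable constant basis $M$ is block triangular and each diagonal block defines a Lax system with weights $(1,1)$. In particular, $r$ is even.
\end{Proposition}

\begin{proof}
Steps 1 and 2 of Section~\ref{s4} apply with all weights equal to $1$, the coefficient of $f_b(u)g_a(w)$ taking the place of $c_J$. They yield a holomorphic $r\times r$ matrix $M\sim\eps^2$ that satisfies $M^*M=UU^*$ and equals the scalar $q^{-h}\chi U$ on $Z$.

The $*$-invariant holomorphic functions with multiplier $(pqu^2)^{-d}$ are the forms of degree $d$ in $x_1=e(\sqrt q\,u)$ and $x_2=e'(\sqrt q\,u)$. By \eqref{fix}, the anti-invariant ones are divisible by $\eps$. Hence
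\[
M-M^*=\eps\,(N_0x_1^2+N_1x_1x_2+N_2x_2^2),\qquad M+M^*=\tfrac1r\operatorname{tr}(M+M^*)+\eps^2N_3,
\]
with constant matrices $N_i$. Since $M$ and $M^*$ commute, $N_3$ commutes with $N_0,N_1,N_2$.

Take a composition series of $\C^r$ under the $N_i$. On an irreducible subquotient, $N_3$ is scalar, and hence so is $(M-M^*)^2=(M+M^*)^2-4UU^*$. In terms of anticommutators, this says that
\[
N_0^2,\qquad \{N_0,N_1\},\qquad N_1^2+\{N_0,N_2\},\qquad \{N_1,N_2\},\qquad N_2^2
\]
are scalars. Then $[N_1^2,N_i]=[N_1,\{N_1,N_i\}]=0$ for $i=0,2$, so $N_1^2$ is a scalar as well. The algebra acting on the subquotient is thus a quotient of a Clifford algebra on three generators, and has dimension at most $8$. By Burnside's theorem, the subquotient has dimension $1$ or $2$. Lemma~\ref{abel} excludes dimension $1$, and in dimension $2$ Step~3 gives (L2).
\end{proof}

We have not classified the kernels with $r>2$ whose factors are dependent over $\cE$, nor the additional solutions of \eqref{main} that may exist for multiplicatively dependent couplings. Theorem~\ref{thm1} requires no independence of the couplings.

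\end{document}
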